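\documentclass[10pt]{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bn}{\bar\nu}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}

\title{Path-by-path uniqueness and flows for perturbed Brownian motion\\ reflected at a time-dependent boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider Brownian motion perturbed at its maximum with parameter $\nu<1$ and reflected at a boundary $b$. Wang proved pathwise uniqueness for each fixed $b$ of finite variation whose upward increments are uniformly $o(\sqrt h)$. We show that, outside a single null set of Brownian paths, the equation has exactly one solution, adapted or not, simultaneously for all $\nu<1$, all initial states $x\ge0$ and all continuous $b$ with
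\[
 \limsup_{h\downarrow0}\,(b(t)-b(t-h))/\sqrt h<1\qquad\text{for every }t>0.
\]
If $x=0$, the upward $1/2$-H\"older constant of $b$ at time zero must also be below a constant $c_*(\nu)$, which is bounded away from zero. For every $\nu>1/2$ the constant $1$ is optimal in this statement, and a strictly smaller one is needed at time zero. For Wang's boundaries we then decide when uniqueness holds from all starting times at once, so that the solutions form a continuous flow. This happens if and only if $\nu\le\nu_c\approx0.612$, where $\nu_c$ is the root of an explicit equation.
\end{abstract}

\section{Introduction}

Let $B$ be a standard Brownian motion. Given $x\ge0$, $\nu<1$ and a continuous function $b$ of locally finite variation with $b(0)=0$, perturbed Brownian motion reflected at $b$ is defined by
\begin{equation}\label{eq:main}
 W_t=(1-\nu)x+B_t+\nu\max_{u\le t}W_u+\tfrac12L^0_t(W-b),\qquad W_t\ge b(t),
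\end{equation}
where $L^0$ is the right semimartingale local time at $0$. Let $\omega^+_{b,T}(h)$ be the supremum of $b(v)-b(u)$ over $0\le u\le v\le T$ with $v-u\le h$. Wang \cite[Theorem 1.1]{Wang} proved that \eqref{eq:main} has a pathwise unique strong solution if
\begin{equation}\label{eq:PB}\tag{PB}
 \omega^+_{b,T}(h)=o(\sqrt h)\quad\text{as }h\downarrow0,\ \text{for every }T>0.
\end{equation}
The same paper shows that existence can fail for $\alpha$-H\"older boundaries with $\alpha<1/2$. The case $b\equiv0$ goes back to Le Gall and Yor \cite{LY} for $\nu<1/2$, and to Chaumont and Doney \cite{CD} and Davis \cite{Davis99} for the remaining values.

In Wang's theorem the exceptional null set depends on $b$, $\nu$, $x$ and the starting time. We determine how far this dependence can be removed, and we weaken \eqref{eq:PB} at the same time. To this end we write the equation for one path. Let $e$ and $b$ be continuous on $[0,\infty)$, and let $s\ge0$ and $b(s)\le y\le m$. A \emph{solution from $(s,y,m)$} is a continuous function $w$ on $[s,\infty)$ such that
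\begin{equation}\label{eq:det}
 w_t=y+e_t-e_s+\nu(M_t-m)+k_t\ge b(t),\qquad M_t:=m\vee\max_{[s,t]}w,
\end{equation}
where $k$ is continuous and nondecreasing, $k_s=0$, and $\dd k$ is carried by $\{w=b\}$. Uniqueness in \eqref{eq:det} for almost every Brownian path $e$ is \emph{path-by-path uniqueness}, the notion studied by Davie \cite{Davie} for equations with irregular drift.

Put $\bn=1-\nu$ and $\nu^*=\nu/\bn$. As observed in \cite{Wang}, \eqref{eq:det} is equivalent to a Skorokhod problem in the quadrant:
\begin{equation}\label{eq:orthant}
 \begin{pmatrix}w-b\\M-w\end{pmatrix}
 =\begin{pmatrix}y+e-e_s-b\\m-y-e+e_s\end{pmatrix}
 +\begin{pmatrix}1&\nu^*\\-1&1\end{pmatrix}\begin{pmatrix}k\\ \bn(M-m)\end{pmatrix}.
\end{equation}
The matrix is completely-$\mathcal S$, so solutions always exist \cite{BEK}. They are unique for all continuous data if $\nu<1/2$, by \cite[Theorem 2.1]{Williams}, and if $\nu=1/2$, by unpublished work of Mandelbaum; see \cite[Section 1]{BBcrit}. For $\nu>1/2$, Mandelbaum found continuous data with several solutions. Bass and Burdzy \cite{BBnon} proved that, for some matrices with this sign pattern, uniqueness fails even when the driver is planar Brownian motion. The range of interest is therefore $1/2<\nu<1$.

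\medskip
Our hypothesis on the boundary involves the local constants
\[
 \kappa_b(t):=\limsup_{h\downarrow0}\frac{(b(t)-b(t-h))^+}{\sqrt h}\quad(t>0),\qquad
 \kappa_b(0):=\lim_{T\downarrow0}\ \sup_{0\le u<v\le T}\frac{(b(v)-b(u))^+}{\sqrt{v-u}}.
\]

\begin{theorem}\label{thm:main}
There are an event $\Omega_0$ of probability one and a deterministic function $c_*:(-\infty,1)\to(0,1]$, equal to $1$ on $(-\infty,1/2]$ and satisfying
\begin{equation}\label{eq:cstar}
 c_0:=\inf_{\nu<1}c_*(\nu)>0,\qquad \lim_{\nu\downarrow1/2}c_*(\nu)=\lim_{\nu\uparrow1}c_*(\nu)=1,
\end{equation}
with the following property. On $\Omega_0$, for all $\nu<1$, all $x\ge0$ and all continuous $b$ with $b(0)=0$ such that
\begin{equation}\label{eq:H}\tag{H}
 \kappa_b(t)<1\ \text{ for all }t>0,\qquad\text{and}\qquad \kappa_b(0)<c_*(\nu)\ \text{ if }x=0,
\end{equation}
equation \eqref{eq:det} with $e=B$ has exactly one solution from $(0,x,x)$. If $b$ is deterministic, locally of finite variation and satisfies \eqref{eq:H}, this is the pathwise unique strong solution of \eqref{eq:main}.
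\end{theorem}

Condition \eqref{eq:PB} implies $\kappa_b\equiv0$, so Theorem~\ref{thm:main} contains Wang's theorem. Condition \eqref{eq:H} allows increments of exact order $\sqrt h$ and asks for no uniformity in $t$. For instance, it holds for every $b$ with $1/2$-H\"older constant below $c_0$, or below $1$ if $x>0$. Since $\Omega_0$ does not depend on the data, $b$, $x$ and $\nu$ in \eqref{eq:det} may be arbitrary functions of the whole Brownian path. The next result shows that the constant $1$ is the right one, and that time zero needs a separate condition.

\begin{theorem}\label{thm:sharp}
Let $1/2<\nu<1$ and $\eps>0$. There is $c<1$ such that the following hold almost surely for $e=B$. In both cases $b$ is continuous and locally of finite variation, with $b(0)=0$.
\begin{enumerate}[(i)]
\item There is $b$, with $\kappa_b(t)=0$ for all $t>0$ and $b(v)-b(u)\le c\sqrt{v-u}$ for all $u\le v$, for which \eqref{eq:det} has two solutions from $(0,0,0)$.
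\item For every $x\ge0$ there is $b$ for which \eqref{eq:det} has two solutions from $(0,x,x)$, although $\kappa_b$ vanishes except at one time $\theta>0$, where $\kappa_b(\theta)=1$. Moreover $\limsup_{h\downarrow0}\omega^+_{b,T}(h)/\sqrt h\le1+\eps$ for all $T$.
\end{enumerate}
\end{theorem}

Thus for $\nu>1/2$ the best constant at time zero lies strictly between $0$ and $1$, and it tends to $1$ at both ends of the range. We do not compute it. The boundaries in Theorem~\ref{thm:sharp} depend on $B$: they show the sharpness of the simultaneous statement, and say nothing about a boundary fixed in advance.

The starting time behaves differently from the other data. The function $\nu\mapsto\ee\,\nu(\nu^*)^{\nu}\log\nu^*$ increases from $0$ to $\infty$ on $(1/2,1)$. Let $\nu_c\approx0.612$ be the root of
\begin{equation}\label{eq:nuc}
 \ee\,\nu\Big(\frac{\nu}{1-\nu}\Big)^{\nu}\log\frac{\nu}{1-\nu}=1 .
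\end{equation}

\begin{theorem}\label{thm:flow}
Let $\nu<1$ and let $b$ be deterministic, continuous, locally of finite variation and satisfy \eqref{eq:PB}. Let $\mathcal E$ be the set of $s\ge0$ such that \eqref{eq:det} with $e=B$ has more than one solution from some $(s,y,m)$.
\begin{enumerate}[(i)]
\item If $\nu\le\nu_c$, then almost surely $\mathcal E$ is empty and $w_t$ is jointly continuous in $(s,y,m,t)$.
\item If $\nu>\nu_c$, then almost surely $\mathcal E$ is dense in $[0,\infty)$, and the solutions have no jointly continuous version.
\end{enumerate}
\end{theorem}

To our knowledge this is new even for $b\equiv0$. Exceptional times of non-uniqueness were found in the skew Brownian flow by Burdzy and Kaspi \cite{BK}; see also \cite{AWY}.

Like \cite{CD,Wang}, we control the distance between two solutions by counting passages between the boundary and the maximum. The new point in Theorem~\ref{thm:main} is to bound this count by a functional of $B$ alone. The constant $1$ arises as it does for Brownian slow points \cite{Davis83,GP,DP}, and we use the moment methods of that subject. The counterexamples fit Mandelbaum's expanding spiral into a Brownian path. In Theorem~\ref{thm:flow}, each passage multiplies a small difference by $\nu^*$, as in \cite{BBnon}, while it multiplies $M-b$ by a nearly Pareto factor. Equation \eqref{eq:nuc} says that keeping the two in step from scale $r$ to scale $1$ has probability $r^{2+o(1)}$.

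\medskip
Section~\ref{sec:comparison} contains the deterministic tools. Section~\ref{sec:separation} shows that the maximum stays above the boundary, and Section~\ref{sec:count} counts passages uniformly in $b$. The three theorems are proved in Sections~\ref{sec:main}, \ref{sec:sharp} and \ref{sec:flow}.

\section{Comparison of two solutions}\label{sec:comparison}

We call $F=M-b$ the \emph{width} of a solution. It is at the \emph{corner} when $F=0$ and on the \emph{maximum face} when $w=M$. Solutions are extended as constants before their starting time. The letter $C$ denotes constants whose value may change.

\begin{lemma}\label{lem:compact}
Fix $\nu<1$. A solution exists from every $(s,y,m)$. On any compact interval $I$, the oscillations of $w$, $M$, $k$ and $F$ are at most $C_\nu(\osc_Ie+\osc_Ib)$. If data $(e,b,s,y,m)$ converge, locally uniformly in the first two entries, then any corresponding solutions have a subsequence converging locally uniformly to a solution for the limiting data.
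\end{lemma}

\begin{proof}
The first two claims are the existence theorem and the oscillation inequality for completely-$\mathcal S$ matrices (\cite{BEK}; see \cite[Proposition 2.2]{BBnon}), applied to \eqref{eq:orthant}. The Arzel\`a--Ascoli theorem gives the subsequence. The limiting $k$ is constant on every compact interval on which $w>b$, so the limit is a solution.
\end{proof}

In particular, the solution depends continuously on the data wherever it is unique. Solutions can be built from their maxima as follows.

\begin{lemma}\label{lem:max}
Let $e_0=b(0)=0$, and let $M$ be continuous and nondecreasing with $M_0=x\ge0$. Put
\[
 \bar k_v:=\bn x\vee\max_{u\le v}\big(b(u)-e_u-\nu M_u\big).
\]
If $\bn M_t=\max_{v\le t}(e_v+\bar k_v)$ for all $t$, then $M$ is the running maximum of a solution from $(0,x,x)$.
\end{lemma}

\begin{proof}
Put $w=e+\nu M+\bar k$ and $k=\bar k-\bn x$. Then $w\ge b$, $k_0=0$, and $k$ increases only on $\{w=b\}$. The hypothesis gives $w\le M$. If $v\le t$ attains the maximum in the hypothesis, then $M_v=M_t$ and $w_v=M_t$.
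\end{proof}

Assume $1/2\le\nu<1$ in the rest of this section. For $s\le u\le v$, equation \eqref{eq:det} and $b\le w\le M$ give
\begin{align}
 e_v-e_u+b(u)&\le\bn M_v+\nu M_u,\label{eq:basic}\\
 e_v-e_s+y&\le\bn M_v+\nu m.\label{eq:basic0}
\end{align}
An \emph{ascent} of $w$ is an interval $[\rho,\sigma]$ with $w_\rho=b(\rho)$, $w_\sigma=M_\sigma$ and $k_\rho=k_\sigma$. Equality holds in \eqref{eq:basic} when $[u,v]$ is an ascent; in particular $e_\sigma-e_\rho\ge F_\rho$. Equality holds in \eqref{eq:basic0} when $w_v=M_v$ and $k_v=0$.

The following variant of \cite[Lemma 3]{CD} and \cite[Proposition 3.1]{Wang} runs backwards in time and makes no assumption on the widths.

\begin{proposition}\label{prop:comparison}
Let $w,w'$ be solutions from $(s,y,m)$ and $(s,y',m')$ with the same $e$ and $b$. Put $d=(|y-y'|+|m-m'|)/\bn$ and $\Delta=M-M'$. If $n\ge1$ and $|\Delta_t|>d(\nu^*)^{n-1}$, there are times $t\ge\sigma_1\ge\rho_1\ge\dots\ge\sigma_n\ge\rho_n\ge s$ such that each $[\rho_i,\sigma_i]$ is an ascent of $w$ or of $w'$, and $|\Delta_{\rho_i}|\ge(\nu^*)^{-i}|\Delta_t|$.
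\end{proposition}

\begin{proof}
Suppose that $\Delta_t>d$. Then $M_t>m$, so $w_\sigma=M_\sigma=M_t$ for some $\sigma\le t$, and $\Delta_\sigma\ge\Delta_t$. If $k_\sigma=0$, the equality \eqref{eq:basic0} for $w$ and the inequality \eqref{eq:basic0} for $w'$ would give $\Delta_\sigma\le d$. Hence $w$ meets $b$ in $[s,\sigma]$. If $\rho$ is the last such time, then $[\rho,\sigma]$ is an ascent of $w$, and
\[
 \bn M_\sigma+\nu M_\rho=e_\sigma-e_\rho+b(\rho)\le\bn M'_\sigma+\nu M'_\rho .
\]
Therefore
\begin{equation}\label{eq:step}
 \Delta_t\le-\nu^*\Delta_\rho .
\end{equation}
Now exchange $w$ and $w'$ and repeat the argument from time $\rho$.
\end{proof}

\begin{corollary}\label{cor:positive}
Two solutions from the same datum agree on $[s,t]$ if both widths are positive on $[s,t]$. If $\nu=1/2$, they always agree.
\end{corollary}

\begin{proof}
By Skorokhod's lemma $M$ determines $w$. If $\Delta_u\ne0$ for some $u\le t$, Proposition~\ref{prop:comparison} with $d=0$ gives arbitrarily many non-overlapping ascents. On each of them $e$ rises by at least $\min_{[s,t]}(F\wedge F')$, which contradicts its continuity. For $\nu=1/2$, \eqref{eq:step} is impossible at the first time when $|\Delta|$ reaches a given positive value.
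\end{proof}

\section{Separation of the maximum from the boundary}\label{sec:separation}

From now on $e=B$. Put $S_t=\max_{[0,t]}B$ and
\[
 g_t(u):=\max_{[u,t]}B-B_u,\qquad G^c_t:=\max_{0\le u\le t}\big(g_t(u)-c\sqrt{t-u}\big).
\]
For fixed $t$, L\'evy's theorem shows that $h\mapsto g_t(t-h)$ has the law of $|B|$ on $[0,t]$. Since $g_t(u)$ increases with $t$,
\begin{equation}\label{eq:Gmono}
 G^c_t\le G^c_{t'}+c\sqrt{t'-t},\qquad t\le t'.
\end{equation}
For $\nu\ge1/2$, \eqref{eq:basic} shows that every solution satisfies
\begin{equation}\label{eq:width}
 F_t\ge g_t(u)-(b(t)-b(u)),\qquad s\le u\le t .
\end{equation}

\begin{proposition}\label{prop:separation}
Almost surely the following holds for all $\nu\in[1/2,1)$ and all continuous $b$ with $\kappa_b<1$ on $(0,\infty)$. Every solution from any $(s,y,m)$ has $F_t>0$ for all $t>s$. Consequently the solution is unique if $m>b(s)$, and two different solutions from the corner have different maxima at times arbitrarily close to $s$.
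\end{proposition}

We recall the estimates for square-root boundaries that go back to Breiman \cite{Breiman}. The process $\ee^{-t/2}B_{\ee^t}$ is a stationary Ornstein--Uhlenbeck process with generator $\frac12(f''-xf')$. When it is killed outside a bounded open set $J$, its semigroup is self-adjoint on Gaussian $L^2$ and has norm $\ee^{-\lambda(J)t}$, where $\lambda(J)$ is the principal Dirichlet eigenvalue. The function $\lambda(c):=\lambda((-c,c))$ is smooth and strictly decreasing, with $\lambda(0+)=\infty$. The eigenfunctions $1-x^2$ and $3x-x^3$ show that
\begin{equation}\label{eq:eigen}
 \lambda(1)=1,\qquad \lambda\big((0,\sqrt3)\big)=3/2 .
\end{equation}
The spectral expansion gives, with $a_c>0$ continuous in $c$,
\begin{equation}\label{eq:breiman}
 a_c(r/r')^{\lambda(c)}\le\bP\big(|B_h|\le c\sqrt h\ \text{ for }r\le h\le r'\big)\le(r/r')^{\lambda(c)} .
\end{equation}

\begin{lemma}\label{lem:tail}
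Let $0<c<1$ and $1<\mu<\lambda(c)$. For all $t,\delta>0$,
\[
 \bP(G^c_t\le\delta)\le C(\delta^2/t)^\mu,\qquad \bP\Big(\inf_{u\ge t}G^c_u\le\delta\Big)\le C(\delta^2/t)^{\mu-1}.
\]
\end{lemma}

\begin{proof}
By scaling we take $t=1$, and we may assume that $\delta$ is small. Choose $c'>c$ with $\lambda(c')\ge\mu$. We have $\delta+c\sqrt h\le c'\sqrt h$ for $h\ge\delta^2/(c'-c)^2$, so the first bound follows from \eqref{eq:breiman}. By \eqref{eq:Gmono}, the second event forces $G^c_{j\delta^2}\le3\delta$ for some integer $j\ge\lfloor\delta^{-2}\rfloor$. This has probability at most $Cj^{-\mu}$, and we sum over $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:separation}]
By Lemma~\ref{lem:tail}, for $c<1$ we have almost surely $G^c_t>0$ for all $t>0$. Apply this to $B_{q+\cdot}-B_q$ for all rational $q\ge0$ and all rational $c<1$. Almost surely, then, $\limsup_{h\downarrow0}g_t(t-h)/\sqrt h\ge1$ for every $t>0$. Now \eqref{eq:width} gives $F_t>0$, and Corollary~\ref{cor:positive} gives the rest.
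\end{proof}

\section{A logarithmic bound valid for all boundaries}\label{sec:count}

Let $0\le c<1$ and $0<\alpha\le1/2$. An interval $[\rho,\tau]$ with height $h:=B_\tau-B_\rho>0$ is \emph{$(c,\alpha)$-admissible} if
\begin{equation}\label{eq:adm}
 g_\tau(u)\le h+c\sqrt{\rho-u}\quad\text{for }0\le u\le\rho,\qquad S_\tau\le\alpha(h+c\sqrt\rho).
\end{equation}
This notion does not involve $b$. We shall see that every early ascent of a solution from $(0,0,0)$ contains such an interval. Let $N^{c,\alpha}[s,t]$ be the largest number of non-overlapping admissible intervals with right endpoints in $[s,t]$. It increases with $c$ and $\alpha$, is subadditive in $[s,t]$, and is invariant in law under $[s,t]\mapsto[Ts,Tt]$. Put
\[
 \Gamma(c,\alpha):=\inf_{T=2,3,\dots}\frac{\bE N^{c,\alpha}[1,T]}{\log T}.
\]

\begin{proposition}\label{prop:count}
\begin{enumerate}[(i)]
\item For each $c\in(0,1)$ there are $C,\beta>0$ with $\Gamma(c,\alpha)\le C\alpha^\beta$ for all $\alpha$.
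\item For each $\alpha$, $\ \lim_{c\downarrow0}\Gamma(c,\alpha)\le\frac12\alpha(1+\log(1/\alpha))$.
\item For each $c\in(0,1)$ and each $\alpha$, almost surely $\limsup_{t\downarrow0}N^{c,\alpha}[t,1]/\log(1/t)\le\Gamma(c,\alpha)$.
\end{enumerate}
\end{proposition}

The case $c=0$ can be handled by excursion theory.

\begin{lemma}\label{lem:zero}
For $T\ge1$, $\ \bE N^{0,\alpha}[1,T]\le\frac12\alpha(1+\log(1/\alpha))\log T+C$.
\end{lemma}

\begin{proof}
Let $Z_t=B_t-\min_{[0,t]}B$ and $Z^*_t=\max_{[0,t]}Z$. To each excursion of $Z$ attach the value $\ell$ of $-B$ at its start and its height $H$. The points $(\ell,H)$ form a Poisson process of intensity $H^{-2}\dd\ell\,\dd H$. Call $(\ell,H)$ \emph{marked} if all points with $\ell'<\ell$ satisfy $H'\le H\wedge(\ell'+\alpha H)$. By Mecke's formula, the heights of the marked points have intensity
\[
 \frac{\dd H}{H^2}\int_0^\infty\exp\Big(-\int_0^\ell\frac{\dd\ell'}{H\wedge(\ell'+\alpha H)}\Big)\dd\ell
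 =\frac{\dd H}H\Big(\int_0^{1-\alpha}\frac{\alpha\,\dd\ell}{\ell+\alpha}+\alpha\Big)
 =\alpha\Big(1+\log\frac1\alpha\Big)\frac{\dd H}H .
\]

Let $[\rho,\tau]$ be $(0,\alpha)$-admissible with $1\le\tau\le T$. The first condition in \eqref{eq:adm} gives $Z_\rho=0$ and $Z^*_\rho\le h\le Z_\tau$. The excursion in which $\max_{[\rho,\tau]}Z$ is attained therefore starts in $[\rho,\tau)$ and has height $H\ge Z^*_\tau\ge h$. It is marked, because earlier excursions have $H'\le H$ and $H'-\ell'\le S_\tau\le\alpha H$. Unless it straddles $T$, its height lies in $[Z^*_1,Z^*_T]$. Non-overlapping intervals give different excursions.

The marked heights in $[1,\sqrt T]$ produce the main term. By scaling, the others contribute at most twice the expected number of record heights between $1$ and $Z^*_1$. Record heights form a Poisson process of intensity $\dd H/H$, and $\log Z^*_1$ has exponential tails. The Cauchy--Schwarz inequality on each dyadic range shows that this expectation is finite.
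\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
(i) The count $N^{c,\alpha}[1,2]$ vanishes outside $A=\{S_1\le\alpha(\osc_{[0,2]}B+2)\}$, and $\bP(A)\le C\sqrt\alpha$. All but at most one of the intervals counted lie in $[1,2]$. Put such an interval in class $j\ge1$ if $2^{-j-1}<h\le2^{-j}$, and in class $0$ if $h>1/2$.

Cut $[1,2]$ into $4^j$ equal intervals $I$. Let $\xi_I$ be the largest number of non-overlapping subintervals of $I$ on which $B$ rises by at least $2^{-j-1}$. Its law does not depend on $j$ or $I$, and it has all moments because it is a renewal count. At most $1+\xi_I$ intervals of class $j$ have $\rho\in I$. Since $G^c_\rho\le h$, for $j\ge1$ there are none unless $G^c_{\min I}\le2^{1-j}$, by \eqref{eq:Gmono}. This has probability at most $C4^{-j\mu}$ with $\mu>1$, by Lemma~\ref{lem:tail}. Choose $q$ with $\mu(1-2/q)>1$. H\"older's inequality gives
\[
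 \bE N^{c,\alpha}[1,2]\le\bP(A)+C\,\bP(A)^{1/q}\sum_{j\ge0}4^{j}\,4^{-j\mu(1-2/q)}\le C\alpha^{1/(2q)} .
\]

(ii) The conditions \eqref{eq:adm} are closed in $(\rho,\tau,c)$, and for $c=0$ and $\tau\ge1$ they force $h\ge S_1/\alpha>0$. By compactness $N^{c,\alpha}[1,T]$ decreases to $N^{0,\alpha}[1,T]$ as $c\downarrow0$. These variables are integrable by (i) and subadditivity. Apply dominated convergence and Lemma~\ref{lem:zero}, and then let $T\to\infty$.

(iii) We have $N^{c,\alpha}[T^{-n},1]\le\sum_{j=1}^nN^{c,\alpha}[T^{-j},T^{1-j}]$. Brownian scaling is ergodic, so the claim follows from Birkhoff's theorem.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{The constant at time zero}
For $1/2<\nu<1$, let $c_*(\nu)$ be the supremum of the rational $c\in(0,1)$ such that
\begin{equation}\label{eq:criterion}
 2\,\Gamma(c,\alpha)\log\nu^*<1\quad\text{for some rational }\alpha\in[\bn,1/2].
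\end{equation}
Fix $c<1$. By Proposition~\ref{prop:count}(i), \eqref{eq:criterion} holds for $\nu$ near $1/2$, with $\alpha=1/2$, and for $\nu$ near $1$, with $\alpha\le2\bn$. This gives the two limits in \eqref{eq:cstar}. Next fix $\nu$ and put $y=\log(1/\bn)$. Then
\[
 \bn\,(1+\log(1/\bn))\log\nu^*\le\ee^{-y}(y+y^2)<1,
\]
since $\ee^y-y-y^2\ge1-y^2/2+y^3/6\ge1/3$. By Proposition~\ref{prop:count}(ii), a rational $\alpha$ slightly above $\bn$ and a small rational $c>0$ satisfy \eqref{eq:criterion} throughout a neighbourhood of $\nu$. Compactness now gives $c_0>0$.

\subsection{Path-by-path uniqueness}
Let $\Omega_0$ be the event on which Proposition~\ref{prop:separation} holds, Proposition~\ref{prop:count}(iii) holds for all rational $c$ and $\alpha$, and $\osc_{[0,t]}B\le t^{1/2-o(1)}$ as $t\downarrow0$. Existence is given by Lemma~\ref{lem:compact}. Uniqueness is deterministic for $\nu\le1/2$, by \cite[Theorem 2.1]{Williams} and Corollary~\ref{cor:positive}. For $\nu>1/2$ and $x>0$ it follows from Proposition~\ref{prop:separation}.

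Let $\nu>1/2$ and $x=0$. Choose rationals $c>\kappa_b(0)$ and $\alpha$ satisfying \eqref{eq:criterion}, and $t_0\in(0,1]$ such that $b(v)-b(u)\le c\sqrt{v-u}$ for $u\le v\le t_0$. Consider any solution from $(0,0,0)$. The equality cases of \eqref{eq:basic} and \eqref{eq:basic0} give
\begin{equation}\label{eq:Msmall}
 0\le\bn M_t\le\osc_{[0,t]}B+\sqrt t,\qquad t\le t_0 .
\end{equation}
Let $[\rho,\sigma]\subset(0,t_0]$ be an ascent, and let $\tau\le\sigma$ be the first time after $\rho$ at which $w=M_\rho$. Both $k$ and $M$ are constant on $[\rho,\tau]$, so $h=B_\tau-B_\rho=M_\tau-b(\rho)=F_\rho>0$. By \eqref{eq:basic} and \eqref{eq:basic0}, for $u\le\rho$,
\[
 g_\tau(u)\le M_\tau-b(u)\le h+c\sqrt{\rho-u},\qquad S_\tau\le\bn M_\tau\le\alpha(h+c\sqrt\rho).
\]
Hence $[\rho,\tau]$ is $(c,\alpha)$-admissible.

Suppose that there are two solutions. By Proposition~\ref{prop:separation}, $\Delta_t\ne0$ for some $t\le t_0$. Proposition~\ref{prop:comparison} applies with $d=0$ and every $n$, and $\rho_n>0$ because $\Delta_{\rho_n}\ne0$. Thus $n\le N^{c,\alpha}[\rho_n,1]$. It follows that $\rho_n\to0$ and $n\le(\Gamma(c,\alpha)+o(1))\log(1/\rho_n)$. With \eqref{eq:Msmall} and \eqref{eq:criterion} we get the contradiction
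\[
 |\Delta_t|\le(\nu^*)^n|\Delta_{\rho_n}|\le\rho_n^{\,1/2-\Gamma(c,\alpha)\log\nu^*-o(1)}\longrightarrow0 .
\]

\subsection{Adaptedness and local time}
Let $b$ be deterministic and locally of finite variation, and let $W$ be the unique solution of \eqref{eq:det}. A solution on $[0,t]$ can always be continued, so uniqueness holds on $[0,t]$. By Lemma~\ref{lem:compact}, $W|_{[0,t]}$ is a continuous function of $B|_{[0,t]}$ on a set of full measure. Hence $W$ is adapted to the completed filtration of $B$.

Every solution of \eqref{eq:main} solves \eqref{eq:det}. For the converse we follow \cite[Proposition 2.7]{Wang}. Fix $t>0$. If $W_t=b(t)$, then $M_t-M_{t-h}\le(b(t)-b(t-h))^+$ for small $h$, whether or not $F_t=0$. So \eqref{eq:det} gives
\[
 B_t-B_{t-h}\le(1+|\nu|)(b(t)-b(t-h))^+=O(\sqrt h).
\]
By the law of the iterated logarithm this has probability zero. By Fubini's theorem, almost surely neither $\dd t$ nor $|\dd b|$ charges $\{W=b\}$. Nor does $\dd M$: its restriction to that set is carried by $\{M=b\}$, where $\dd M=\dd b$. Tanaka's formula then gives $\frac12L^0(W-b)=\int_0^\cdot\ind_{\{W=b\}}\dd(W-b)=k$. \qed

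\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

Fix $1/2<\nu<1$. We may assume that $\eps\le1/10$. Put $\eps'=\bn\eps/4$ and let $0<\eta\le\eps/2$. The boundary will be a supremum of spikes, each of which forces one ascent.

A \emph{spike} is a triple $(\rho,\sigma,r)$ with $2\le\rho<\sigma\le3$ and $\rho<r\le3$. Its height is $f=B_\sigma-B_\rho$, and its profile is $\psi(u)=\sqrt{r-u}-\sqrt{r-\rho}$ for $0\le u\le\rho$. The profile is Lipschitz, $\psi(u)\le\sqrt{\rho-u}$, and $\psi\ge2/5$ on $[0,1]$. An \emph{$\eta$-block} is a nonempty finite family of spikes with disjoint intervals $[\rho,\sigma]$ such that, with $\sigma_*$ the largest $\sigma$:
\begin{itemize}
\item[(B1)] $|B_t+2t|\le\eps'/2$ on $[0,1]$, and $B\le B_1+1/2$ on $[1,\sigma_*]$;
\item[(B2)] each spike has $B_\sigma=\max_{[\rho,\sigma_*]}B$, and $\psi(\sigma')\ge\eta$ for every earlier spike $(\rho',\sigma',r')$;
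\item[(B3)] each spike satisfies, for $0\le u\le v\le\rho$,
\[
 B_\rho-B_u\le(1-2\eta)\psi(u),\qquad B_v-B_u\le f-\eta+(1-2\eta)\psi(u).
\]
\end{itemize}
Condition (B1) implies that, for $u\le v\le\sigma_*$,
\begin{equation}\label{eq:B1}
 B_v-B_u\le\eps'\ \text{ if }u\le\tfrac12,\qquad B_v<B_u\ \text{ if }u\le\tfrac14\text{ and }v\ge\tfrac12 .
\end{equation}
Let $n_\eta$ be the largest size of an $\eta$-block, or $0$ if there is none. By (B2), $n_\eta\le1+\eta^{-2}$.

\begin{proposition}\label{prop:blocks}
$\bE n_\eta\to\infty$ as $\eta\downarrow0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i) assuming Proposition~\ref{prop:blocks}]
\emph{The boundary.} Fix $\eta$ with $\bE n_\eta\log\nu^*>\frac12\log12$. For each scale $L=12^{-j}$, $j\ge0$, choose a largest $\eta$-block of the path $B_{L\,\cdot}/\sqrt L$, if there is one. Scale it back, multiplying times by $L$ and heights and profiles by $\sqrt L$. Number all the spikes so that $\rho_0:=\infty>\rho_1>\rho_2>\cdots$, and put $d_i=\delta(\nu^*)^{-i}$. By the ergodic theorem the first $j$ scales carry $(\bE n_\eta+o(1))j$ spikes. So almost surely we can choose $\delta>0$ such that
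\[
 \Sigma_i:=\sum_{j\ge i}d_j\le\eta^2\sqrt{L_i}\quad\text{for all }i,
\]
where $L_i$ is the scale of spike $i$.

For $i\ge2$ let $o_i=\max_{[\rho_i,\rho_{i-1}]}B-B_{\sigma_i}\ge0$. By (B2), $o_i=0$ if $L_i=L_{i-1}$. Otherwise $\rho_i\le L_{i-1}/4$, and $o_i\le\eps'\sqrt{L_{i-1}}$ by \eqref{eq:B1}. Hence
\[
 m_i:=\Sigma_i+\bn^{-1}\sum_{j>i}o_j\le\eps\sqrt{L_i}.
\]
Define $b=\sup_i\phi_i$, where
\[
 \phi_i(u)=m_i-f_i+\begin{cases}-(1-\eta)\psi_i(u),&u\le\rho_i,\\ \min_{[\rho_i,u]}B-B_{\rho_i},&u\ge\rho_i.\end{cases}
\]
The $\phi_i$ are locally equicontinuous, and $\phi_i(0)\to0$. Also $\phi_i\le\eps\sqrt{L_i}$ everywhere, and $\phi_i<0$ on $[0,L_i/2]$. So $b$ is continuous, $b(0)=0$, and
\begin{equation}\label{eq:bsmall}
 b(u)\le\eps\sqrt{2u}.
\end{equation}
For $u\le v$ we have $b(v)-b(u)\le\sup_i(\phi_i(v)-\phi_i(u))\le(1-\eta)\sqrt{v-u}$. The first of these inequalities also bounds the upward variation of $b$ by $\sum_i\sqrt{\rho_i}<\infty$. It gives $\kappa_b(t)=0$ for $t>0$ as well, since near $t$ only finitely many $\phi_i$ increase, each at bounded speed.

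\emph{Two candidate maxima.} Choose a parity. Set $M_{\rho_i}=m_i-d_i$ for $i$ of this parity, and $M_{\rho_i}=m_i$ for the other $i$. Put $M_0=0$, $q_i=m_i-B_{\sigma_i}-\nu M_{\rho_i}$, and
\begin{equation}\label{eq:Mdef}
 \bn M_t=\bn M_{\rho_i}\vee\Big(q_i+\max_{[\rho_i,t]}B\Big),\qquad\rho_i\le t<\rho_{i-1}.
\end{equation}
Since $\bn(m_{i-1}-m_i)=\nu d_i+o_i$ and $\bn d_{i-1}=\nu d_i$, both possible values of $M_{\rho_i}$ lead to
\begin{equation}\label{eq:match}
 q_i+\max_{[\rho_i,\rho_{i-1}]}B=m_i+o_i-\nu M_{\rho_i}=\bn M_{\rho_{i-1}},\qquad i\ge2 .
\end{equation}
So $M$ is continuous and nondecreasing. The two parities give functions that differ by $d_i$ at $\rho_i$. It remains to check the hypothesis of Lemma~\ref{lem:max} for each of them.

\emph{Verification.} We have $q_i=\phi_i(\rho_i)-B_{\rho_i}-\nu M_{\rho_i}\le\bar k_{\rho_i}$. Hence \eqref{eq:Mdef} and \eqref{eq:match} give $\bn M_t\le\max_{v\le t}(B_v+\bar k_v)$. The reverse inequality amounts to $B_v-B_u+\phi_i(u)\le\bn M_v+\nu M_u$ for all $i$ and $u\le v$. This follows from three claims:
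\begin{itemize}
\item[(a)] $B_v+q_i\le\bn M_v$ for $v\ge\rho_i$;
\item[(b)] $\phi_i(u)-B_u-\nu M_u\le q_i$ for all $u$;
\item[(c)] $B_v-B_u+\phi_i(u)\le M_u$ for $u\le v\le\rho_i$.
\end{itemize}
We have $B_{\sigma_{i-1}}\le\max_{[\rho_i,\rho_{i-1}]}B$, by (B2) within a block and by \eqref{eq:B1} between blocks. So \eqref{eq:match} gives $q_{i-1}\ge\bn M_{\rho_{i-1}}-B_{\sigma_{i-1}}\ge q_i$, and (a) follows from \eqref{eq:Mdef}. Claim (b) is clear for $u\ge\rho_i$. For $u\le\rho_i$ it reads
\begin{equation}\label{eq:claimb}
 B_{\rho_i}-B_u+\nu(M_{\rho_i}-M_u)\le(1-\eta)\psi_i(u).
\end{equation}

Rescale so that $L_i=1$. If $u\le1/2$, then \eqref{eq:claimb} and (c) follow from \eqref{eq:B1}, $m_i\le\eps$ and $\eps'+\eps<\frac25(1-\eta)$. If $1/2\le u\le\rho_i$, they follow from (B3) and $d_i\le\eta$, once we know that
\[
 M_{\rho_i}-M_u\le\eta\psi_i(u).
\]
To see this, let $j\ge i$ be the earliest spike of the block. By \eqref{eq:B1}, $M$ is constant on $[1/2,\rho_j]$, which settles the case $j=i$. If $j>i$, then $M$ is constant on $[\sigma_{i+1},\rho_i]$ by (B2). For $1/2\le u\le\sigma_{i+1}$, (B2) gives
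\[
 M_{\rho_i}-M_u\le m_i-m_j+d_j\le\Sigma_i\le\eta^2\le\eta\psi_i(u).
\]
This proves (i) with $c=1-\eta$.
\end{proof}

The next two proofs use that events of the form $\{|B_h|\le\varphi(h)\text{ for }h\in I\}$ are positively correlated. This is a case of the Gaussian correlation inequality \cite{Royen}.

\begin{proof}[Proof of Proposition~\ref{prop:blocks}]
Let $\ell$ be large, $\delta=\ee^{-\ell}$, $c=1-1/\ell$ and $c'=1-1/(2\ell)$. Call $V_j=[\ell^{-4j-4},\ell^{-4j}]$ a window if it is contained in $[\delta,1]$. For $\theta\in[5/2,3]$, let $H(\theta)$ be the event that
\[
 g_\theta(\theta-h)\le c\sqrt h\ \text{ for }\delta\le h\le\theta-1,\qquad g_\theta(1)\le1/2,
\]
and that $h\mapsto g_\theta(\theta-h)$ has a zero in every window.

Since $\lambda(c)\le1+C/\ell$, \eqref{eq:breiman} and positive correlation show that the two displayed conditions have probability at least $\delta/C$. By \eqref{eq:eigen}, $\lambda((-1,1)\setminus\{0\})\ge3/2$. Multiplying semigroup norms, we see that the first condition holds with no zero in a given window with probability at most $\delta\ell^{-2}$. There are fewer than $\ell$ windows, so $\bP(H(\theta))\ge\delta/C$.

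For $\theta<\theta'$, use the increments before $\theta$ for $H(\theta)$ and those in $[\theta,\theta']$ for $H(\theta')$. This gives
\[
 \bP(H(\theta)\cap H(\theta'))\le\delta\min\{1,\delta/(\theta'-\theta)\}.
\]
The Lebesgue measure of $\{\theta:H(\theta)\text{ occurs}\}$ thus has mean at least $\delta/C$ and second moment at most $C\ell\delta^2$. So some $H(\theta)$ occurs with probability at least $1/(C\ell)$. This event is independent of $B|_{[0,1]}$. At the cost of a constant factor we may therefore add the first condition of (B1). Then $g:=g_\theta$ satisfies $g(u)\le\eps'+1/2$ for $u\le1$, and hence $g(u)\le c\sqrt{\theta-u}$ for all $u\le\theta-\delta$.

For each odd $j$ such that $V_j$ and $V_{j+1}$ are windows, choose a rational $r$ with $1\le(\theta-r)\ell^{4j+2}\le2$. Let $\rho$ maximize $g(u)-c'\sqrt{r-u}$ on $[0,r]$. We have $g(u)\ge g(r)+B_r-B_u$ for $u\le r$. By the law of the iterated logarithm at rational times, the maximum exceeds $g(r)\ge0$. Thus $\rho<r$ and
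\[
 c'\sqrt{r-\rho}<g(\rho)\le c\sqrt{\theta-\rho}.
\]
As $c'^2-c^2\ge1/(2\ell)$, this yields $\theta-\rho\le2\ell(\theta-r)<\ell^{-4j}$.

Let $\sigma$ be the first zero of $g$ after $\rho$. Then $B_\sigma=\max_{[\rho,\theta]}B$ and $f=g(\rho)>0$. The zero in $V_{j+1}$ gives $\theta-\sigma\ge\ell^{-4j-8}$, so the intervals $[\rho,\sigma]$ for different $j$ are disjoint. By maximality, $g(u)\le f+c'\psi(u)$ for $u\le\rho$. Therefore
\[
 B_\rho-B_u\le c'\psi(u),\qquad B_v-B_u\le f+c'\psi(u),\qquad u\le v\le\rho .
\]
If $c'$ is replaced by a larger constant, the second inequality becomes strict on this compact set of $(u,v)$. These spikes therefore form an $\eta$-block for all small $\eta$.

Their number is at least $\ell/(10\log\ell)$. Taking $\ell=20n\log n$, we obtain $\bP(\sup_\eta n_\eta\ge n)\ge1/(Cn\log n)$ for large $n$. The sum over $n$ diverges, and $n_\eta$ increases as $\eta\downarrow0$. Monotone convergence completes the proof.
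\end{proof}

For part (ii) we first drive the solution into the corner.

\begin{lemma}\label{lem:critical}
Let $\mathcal K$ be a set of paths of full Wiener measure. With positive probability, $B<0$ on $[1,3]$ and there is $\theta\in[2,3]$ such that $\limsup_{h\downarrow0}g_\theta(\theta-h)/\sqrt h\le1$ and $B_{\theta+\cdot}-B_\theta\in\mathcal K$.
\end{lemma}

\begin{proof}
Let $c_j=1+1/j$ and $1=r_1>r_2>\dots\downarrow0$. Put $\varphi(h)=c_j\sqrt h$ on $(r_{j+1},r_j]$ and $P(r,r')=\bP(|B_h|\le\varphi(h)\text{ for }r<h\le r')$. By positive correlation and \eqref{eq:breiman},
\[
 \frac r{P(r,1)}\le\frac{r_j}{P(r_j,1)}\,a_{c_j}^{-1}(r/r_j)^{1-\lambda(c_j)},\qquad r_{j+1}\le r\le r_j .
\]
Since $\lambda(c_j)<1$, we can make $r_{j+1}/P(r_{j+1},1)$ as small as we like by the choice of $r_{j+1}$. We can thus arrange that $\int_0^1\dd r/P(r,1)<\infty$.

Replace $\mathcal K$ by a compact subset of measure at least $1/2$. Let $A_\delta$ be the compact set of $\theta\in[2,3]$ with $g_\theta(\theta-h)\le\varphi(h)$ for $\delta<h\le1$ and $B_{\theta+\cdot}-B_\theta\in\mathcal K$. By independence, $\bE|A_\delta|\ge P(\delta,1)/2$. Two points at distance $r$ both lie in $A_\delta$ with probability at most
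\[
 P(\delta,1)P(\delta,r\vee\delta)\le P(\delta,1)^2/P(r,1).
\]
So $\bE|A_\delta|^2\le C(\bE|A_\delta|)^2$. The sets $A_\delta$ are nested, so their intersection is nonempty with positive probability. This event depends only on the increments after time $1$. Taking $B_1$ negative enough gives the remaining condition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Let $\mathcal K$ be the set of paths for which the construction in (i) succeeds. By ergodicity, almost surely some rescaling of $B$ has the property in Lemma~\ref{lem:critical}. The assertion is invariant under scaling, so we assume that $B$ itself has it.

Choose $A_j\ge0$ with $g_\theta(\theta-h)\le(1+1/j)\sqrt h+A_jh$ on $[0,\theta]$, and let $\varphi(h)$ be the infimum over $j$ of the right-hand sides. This function is concave and increasing, and $\varphi(h)/\sqrt h\to1$ as $h\downarrow0$. Put $M_u=x+S_u/\bn$, which is constant on $[1,\theta]$. Choose $A$ with $A\theta>M_\theta$ and $M_\theta-M_u\le A(\theta-u)$ on $[0,\theta]$, and set
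\[
 b(u)=\Big(\min_{[0,u]}B\Big)\vee\big(M_\theta-\varphi(\theta-u)-A(\theta-u)\big),\qquad u\le\theta .
\]
Then $b(0)=0$ and $b(\theta)=M_\theta$. For $u\le v\le\theta$,
\[
 B_v-B_u+b(u)\le B_v\vee M_u\le\bn M_v+\nu M_u .
\]
By Lemma~\ref{lem:max}, $M$ is the maximum of a solution on $[0,\theta]$, which is at the corner at time $\theta$.

After $\theta$, continue with the boundary and the two solutions that (i) provides for $B_{\theta+\cdot}-B_\theta$, translated by $M_\theta$. The values of $\kappa_b$ are as stated, because $\varphi$ is locally Lipschitz on $(0,\infty)$. The bound on $\omega^+_{b,T}$ holds before $\theta$ by subadditivity of $\varphi$, and after $\theta$ by (i). For $u<\theta<v$, \eqref{eq:bsmall} and the Cauchy--Schwarz inequality give
\[
 b(v)-b(u)\le(1+o(1))\sqrt{\theta-u}+\eps\sqrt{2(v-\theta)}\le(1+\eps+o(1))\sqrt{v-u}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:flow}}\label{sec:flow}

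For $\nu\le1/2$ the theorem is deterministic, so let $\nu>1/2$. By Proposition~\ref{prop:separation} and Lemma~\ref{lem:compact}, the solution from a datum with positive width is unique, adapted and continuous in the datum. For such a solution, let $\zeta_0$ be its first time on the maximum face. Let $\rho_i$ be its first contact with $b$ after $\zeta_i$, and $\zeta_{i+1}$ its first time on the maximum face after $\rho_i$. On $[\zeta_i,\rho_i]$ we have
\begin{equation}\label{eq:free}
 M-M_{\zeta_i}=\tilde S/\bn,\qquad M-w=\tilde S-\tilde B,
\end{equation}
where $\tilde B$ is the Brownian motion restarted at $\zeta_i$ and $\tilde S$ is its maximum.

We also use Lehoczky's formula \cite{Lehoczky}. If $\chi$ is positive and continuous, and $\tau$ is the first time at which $S-B\ge\chi(m+S/\bn)$, then
\begin{equation}\label{eq:lehoczky}
 \bP(m+S_\tau/\bn>m')=\exp\Big(-\bn\int_m^{m'}\frac{\dd y}{\chi(y)}\Big),\qquad m'\ge m.
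\end{equation}
For $b\equiv0$ this recovers the known fact that the variables $\log(M_{\zeta_{i+1}}/M_{\zeta_i})$ are independent and exponential with rate $\bn$; see \cite{PW,CD}.

\subsection{Uniqueness from all starting times}

Let $1/2<\nu\le\nu_c$, and put
\[
 p=1+\nu_c+1/\log\nu_c^*\approx3.81,\qquad z=(\nu^*)^p,\qquad\gamma=\bn(z-1),\qquad\gamma'=p-1.9 .
\]
By \eqref{eq:nuc}, $\gamma=p-2$ when $\nu=\nu_c$. Since $\gamma=((\nu^*)^p-1)/(\nu^*+1)$ increases with $\nu$, we have $\gamma\le p-2<\gamma'<2$.

Let $c>0$ be a small constant depending on $\nu$, chosen in the proof of Lemma~\ref{lem:LD}. We work on a deterministic interval $[T_0,T]$ such that
\begin{equation}\label{eq:short}
 (T-T_0)^{0.3}\le1/2,\qquad b(v)-b(u)\le c\sqrt{v-u}\quad\text{for }T_0\le u\le v\le T.
\end{equation}
Let $E$ be the closed set of $t\in[T_0,T]$ such that $|b(t+h)-b(t)|\le h^{0.9}$ for $0\le h\le T-t$. Let $\mathcal G_t$ be the event that
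\[
 \osc_{[t,T]}B\le1\qquad\text{and}\qquad\max_{t\le u\le t+h}g_{t+h}(u)\ge2h^{0.6}\ \text{ for }0\le h\le T-t.
\]
Write $\Phi_t(y,m)$ for the value of $M_T$ for the solution from $(t,y,m)$. Let $O_t(r)$ be the oscillation of $\Phi_t$ over the triangle $\{b(t)\le y\le m\le b(t)+r\}$ with its corner removed. Finally put $\epsilon(r)=(1+\log^+(1/r))^{-1/2}$.

\begin{proposition}\label{prop:osc}
Let $\delta>0$. Uniformly in $r>0$ and $t\in[T_0,T]$,
\[
 \bP(O_t(r)\ge\delta,\ \mathcal G_t)\le Cr^{1.9},\qquad\text{and}\qquad
 \bP(O_t(r)\ge\delta,\ \mathcal G_t)\le Cr^2\epsilon(r)\ \text{ if }t\in E.
\]
\end{proposition}

The factor $\epsilon(r)$ is what settles the case $\nu=\nu_c$. We first estimate the largest number $N$ of non-overlapping ascents in $[t,T]$ of the solution from $(t,y,m)$.

\begin{lemma}\label{lem:LD}
Let $f=m-b(t)\in(0,1]$. Then $\bP(N\ge n,\ \mathcal G_t)\le A(f)z^{-n}$ for all $n\ge0$, with $A(f)=Cf^{-\gamma'}$. If $t\in E$, this also holds with $A(f)=Cf^{-\gamma}\epsilon(f)$.
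\end{lemma}

\begin{proof}
We may assume $n\ge2$. If $N\ge n$, then $\zeta_{n-1}\le T$. By Lemma~\ref{lem:compact}, on $\mathcal G_t$ both $F$ and $M-b(t)$ stay below a constant $K\ge2$ up to time $T$.

\emph{General $t$.} Let $\tau_c$ be the first $u$ with $S_u-B_u\ge1+S_u/\bn-c\sqrt u$, and put
\[
 J_c=\inf_{u\ge0}\big[(1-c\sqrt u)\vee G^c_u\big],\qquad
 R_c=\inf_{u\ge\tau_c}\big[(1+S_u/\bn-c\sqrt u)\vee G^c_u\big]\ge J_c .
\]
The variable $J_c$ increases as $c$ decreases. If $c\le1/2$, then $J_c\ge\frac12\wedge\inf_{u\ge1}G^c_u$. So Lemma~\ref{lem:tail} gives $\bE J_c^{-2}<\infty$ for small $c$. It also gives $G^c_u\to\infty$ as $u\to\infty$. As $c\downarrow0$, $G^c$ increases and $\tau_c\uparrow\tau_0<\infty$. Hence $\liminf R_c\ge1+S_{\tau_0}/\bn$. By the reverse Fatou lemma and \eqref{eq:lehoczky},
\[
 \limsup_{c\downarrow0}\bE R_c^{-\gamma'}\le\frac{\bn}{\bn+\gamma'}<\frac{\bn}{\bn+\gamma}=\frac1z .
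\]
We fix $c$ with $\bE R_c^{-\gamma'}\le1/z$ and $\bE J_c^{-\gamma'}<\infty$.

Restart at $\zeta_i$ and rescale the width to $1$. By \eqref{eq:free} and \eqref{eq:short}, a contact with $b$ before time $T$ takes at least the time $\tau_c$. By \eqref{eq:basic0} and \eqref{eq:width}, it follows that on $\{\zeta_{i+1}\le T\}$ the ratio $F_{\zeta_{i+1}}/F_{\zeta_i}$ is at least a copy of $R_c$ independent of the past at $\zeta_i$. In the same way $F_{\zeta_0}/f$ is at least a copy of $J_c$ on $\{\zeta_0\le T\}$. Thus
\[
 \bP(N\ge n,\ \mathcal G_t)\le K^{\gamma'}\,\bE\big[F_{\zeta_{n-1}}^{-\gamma'};\ \zeta_{n-1}\le T\big]\le Cf^{-\gamma'}z^{-n}.
\]

\emph{The case $t\in E$.} Translate space so that $b(t)=0$. On $\mathcal G_t$, \eqref{eq:basic} gives $M_{t+h}\ge2h^{0.6}-h^{0.9}\ge h^{0.6}$. Together with $b(t+h)\le h^{0.9}$ and \eqref{eq:short}, this gives $F\ge\chi(M)$ on $[t,T]$, where $\chi(y)=y-\min\{y^{3/2},y/2\}$. Put $\Lambda(y)=\bn\int_f^y\dd y'/\chi(y')$ and $L=\Lambda(K)$. Then
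\[
 \bn\log(2/f)\le L\le\bn\log(1/f)+C.
\]
Let $X_i=\Lambda(M_{\zeta_{i+1}})-\Lambda(M_{\zeta_i})$ if $\zeta_{i+1}\le T$ and $F\ge\chi(M)$ up to $\zeta_{i+1}$, and let $X_i=\infty$ otherwise. By \eqref{eq:free} and \eqref{eq:lehoczky}, given the past at $\zeta_i$, $X_i$ dominates a standard exponential variable. On $\{N\ge n\}\cap\mathcal G_t$ we have $X_0+\dots+X_{n-2}\le L$. So this event has probability at most $\bP(\Pi_L\ge n-1)$, where $\Pi_L$ is Poisson with mean $L$. Finally,
\[
 \bP(\Pi_L=j)=z^{-j}\ee^{(z-1)L}\,\bP(\Pi_{zL}=j)\le Cz^{-j}f^{-\gamma}L^{-1/2},
\]
and we sum over $j\ge n-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:osc}]
We may assume $r\le1$. We claim that $\Phi_t$ is Lipschitz near $(y,m)$ with constant $C(\nu^*)^N$. Otherwise Proposition~\ref{prop:comparison} would give $N+1$ non-overlapping ascents for pairs of solutions started arbitrarily near $(y,m)$. Along a subsequence they converge to ascents of the solution from $(y,m)$. These are nondegenerate because its width is positive, which contradicts the definition of $N$.

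Morrey's inequality in the plane, with exponent $3$, now bounds $O_t(r)^3\ind_{\mathcal G_t}$ by the average of $X^3$ over the triangle, where $X=Cr(\nu^*)^N\ind_{\mathcal G_t}$. Lemma~\ref{lem:LD} gives $\bP(X>v)\le CA(f)(r/v)^p$ for all $v>0$. Since $p>3$, it follows that $\bE[X^3;X>\delta/2]\le CA(f)r^p$. On $\{O_t(r)\ge\delta\}\cap\mathcal G_t$, the average of $X^3\ind_{\{X>\delta/2\}}$ is at least $7\delta^3/8$. By Markov's inequality,
\[
 \bP(O_t(r)\ge\delta,\ \mathcal G_t)\le Cr^{p-2}\int_0^rA(f)f\,\dd f .
\]
Since $\gamma,\gamma'<2$, the right-hand side is at most $Cr^{p-\gamma'}$ in general, and at most $Cr^{p-\gamma}\epsilon(r)$ if $t\in E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}(i)]
Let $E_\infty$ be the set of $t$ with $\limsup_{h\downarrow0}|b(t+h)-b(t)|/h^{0.9}\ge1$. Since $b$ is locally of finite variation, Vitali's covering lemma shows that $E_\infty$ has Hausdorff dimension at most $0.9$. Next, the largest rise of $B$ within a given interval of length $h$ is below $8h^{0.6}$ with probability at most $C\exp(-h^{-0.2}/C)$. We apply the Borel--Cantelli lemma to dyadic intervals. Almost surely, for all short enough $[T_0,T]$ in a given bounded set, $\mathcal G_t$ holds for all $t\in[T_0,T]$.

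Let $s\in\mathcal E$. By Proposition~\ref{prop:separation}, two solutions from the corner at time $s$ have different maxima at rational times arbitrarily close to $s$. So there are rationals $T_0\le s<T$ and $\delta>0$ satisfying \eqref{eq:short} such that $s$ is \emph{bad}, in the following sense: $s\in E\cup E_\infty$, all the events $\mathcal G_t$ hold, and two solutions from the corner at time $s$ have $|M_T-M'_T|\ge\delta$. We fix $T_0,T,\delta$ and show that almost surely there is no bad time.

Let $I\subset[T_0,T]$ be a deterministic closed interval with right endpoint $t$, and put $r_I=C_\nu(\osc_IB+\osc_Ib)$. By Theorem~\ref{thm:main}, almost surely $t\notin\mathcal E$. If another point of $I$ is bad, the two solutions have widths in $(0,r_I]$ at time $t$, so $O_t(r_I)\ge\delta$. The variable $r_I$ is independent of $(O_t,\mathcal G_t)$. By Proposition~\ref{prop:osc}, $I$ contains a bad time with probability at most $C\bE r_I^{1.9}$, and at most $C\bE[r_I^2\epsilon(r_I)]$ if $t\in E$.

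We have $\bE r_I^{1.9}\le C(|I|^{0.95}+(\osc_Ib)^{1.9})$. Cover $E_\infty\cap[T_0,T]$ by short non-overlapping intervals with $\sum|I|^{0.95}$ arbitrarily small. Since $b$ is continuous and of finite variation, $\sum(\osc_Ib)^{1.9}$ is then small too. So $E_\infty$ almost surely contains no bad time.

To cover $E$, divide $[T_0,T]$ into $n$ equal intervals. Keep those that meet $E$, and shorten each so that it ends at its last point in $E$. By the Cauchy--Schwarz inequality,
\[
 \sum_I\bE[r_I^2\epsilon(r_I)]\le C\max_I\|\epsilon(r_I)\|_2\sum_I\big(|I|+(\osc_Ib)^2\big)\longrightarrow0\qquad(n\to\infty).
\]
Hence $\mathcal E$ is almost surely empty. Joint continuity follows from Lemma~\ref{lem:compact}.
\end{proof}

\subsection{Exceptional starting times}

Let $\nu>\nu_c$. Given $\eta>0$, we say that two solutions $w,w'$ are \emph{in position $\ell$} at time $t$ if both are on the maximum face, $\ell\le F_t\le2\ell$, and $M'_t-M_t=\eta\ell$.

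\begin{lemma}\label{lem:stage}
There are $Q>1$, $\pi>Q^{-2}$ and $U,\eta>0$, depending only on $\nu$, with the following property. Let $b(0)=0$, $|b|\le\eta$ on $[0,U]$, and $f\in[1,2]$. With probability at least $\pi$, the solutions from $(0,f,f)$ and $(0,f+\eta,f+\eta)$ reach position $Q$ by time $U$.
\end{lemma}

\begin{proof}
First let $b\equiv0$, and let $w$ start from $(0,f,f)$. Put $Q=(\nu^*)^n$ with $n$ even. The variable $\log(M_{\zeta_n}/f)$ has density $\bn^ny^{n-1}\ee^{-\bn y}/(n-1)!$. By Stirling's formula, uniformly in $f\in[1,2]$,
\[
 Q^2\,\bP(Q<M_{\zeta_n}<2Q)=\big(\ee\,\nu(\nu^*)^\nu\log\nu^*\big)^{n}\ee^{o(n)}\longrightarrow\infty .
\]
Fix $n$ and $\pi>Q^{-2}$ such that this probability is at least $2\pi$.

Almost surely $k$ increases immediately after each $\rho_i$, and $M$ increases immediately after each $\zeta_i$. For $0\le i<n$, take $u_i$ just before $\rho_i$ and $v_i$ just before $\zeta_{i+1}$. Take $u_n$ just after $\zeta_n$. On $\{Q<M_{\zeta_n}<2Q\}$ we then have:
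\begin{itemize}
\item $w>b$ on $[0,u_0]$;
\item $w<M$ on $[u_i,v_i]$, and $k_{v_i}>k_{u_i}$;
\item $w>b$ on $[v_i,u_{i+1}]$, and $M_{u_{i+1}}>M_{v_i}$;
\item $Q<F<2Q$ on $[v_{n-1},u_n]$.
\end{itemize}
By Lemma~\ref{lem:compact}, these strict inequalities hold, with the same times, for all solutions whose boundary is close enough to $0$ on $[0,u_n]$ and whose initial level is close enough to $f$.

Let $w,w'$ be two such solutions, with the same boundary and with initial levels differing by $\eta$. Then $M'-M=\eta$ at $u_0$. On $[u_i,v_i]$ the maxima are constant, and
\[
 w_{v_i}=w'_{v_i}=\max_{u_i\le u\le v_i}\big(b(u)+B_{v_i}-B_u\big).
\]
Both solutions satisfy $\bn M_{u_{i+1}}+\nu M_{v_i}=w_{v_i}+g_{u_{i+1}}(v_i)$. So $M'-M$ is multiplied by $-\nu^*$ between $u_i$ and $u_{i+1}$. The pair is therefore in position $Q$ when $B$ attains its maximum on $[v_{n-1},u_n]$.

For each $f$, discarding an event of probability at most $\pi$, we can make the required closeness and a bound on $u_n$ deterministic. A finite cover of $[1,2]$ makes them independent of $f$.
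\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}(ii)]
The function $b$ is differentiable almost everywhere. So any given open interval contains a compact set $D$ of positive measure such that, for some $A$, $|b(s+h)-b(s)|\le Ah$ for all $s\in D$ and $0\le h\le1$. Let $\ell>0$ be small, $\ell_j=\ell Q^{-j}$ and $C_1=U/(1-Q^{-2})$.

Fix $J\ge1$. For $s\in D$, start two solutions at time $\tau_J=s$ on the maximum face, with widths $\ell_J$ and $(1+\eta)\ell_J$. Let $\tau_{j-1}$ be the first time after $\tau_j$ at which they are in position $\ell_{j-1}$, and put
\[
 H_j(s)=\{\tau_{i-1}\le\tau_i+U\ell_i^2\ \text{ for }j<i\le J\}.
\]
On $H_j(s)$ we have $\tau_j+U\ell_j^2\le s+C_1\ell_j^2$. In particular $H_j(s)$ depends only on the increments of $B$ in $[s,s+C_1\ell_j^2]$. On that interval $b$ oscillates by at most $2AC_1\ell_j^2\le\eta\ell_j$. Lemma~\ref{lem:stage}, scaling and the strong Markov property give $\bP(H_0(s))\ge\pi^j\,\bP(H_j(s))$.

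For $s<s'$, let $j\in\{0,\dots,J\}$ be the least index with $C_1\ell_j^2\le s'-s$, and let $j=J$ if there is none. Then $H_j(s)$ and $H_0(s')$ are independent, so
\[
 \bP(H_0(s)\cap H_0(s'))\le\pi^{-j}\,\bP(H_0(s))\,\bP(H_0(s')).
\]
Put $Z=\int_D\ind_{H_0(s)}\,\bP(H_0(s))^{-1}\dd s$. Then $\bE Z=|D|$. Since $\pi Q^2>1$, uniformly in $J$,
\[
 \bE Z^2\le|D|^2+2|D|\sum_{j\ge1}\pi^{-j}C_1\ell_{j-1}^2\le|D|^2(1+C\ell^2).
\]
So with probability at least $(1+C\ell^2)^{-1}$, there are infinitely many $J$ for which $H_0(s_J)$ occurs at some $s_J\in D$. By Lemma~\ref{lem:compact}, along a subsequence $s_J\to s\in D$ and the two solutions converge to solutions from the corner at time $s$. Their maxima differ by $\eta\ell$ at some time, so $s\in\mathcal E$. Letting $\ell\downarrow0$ shows that $\mathcal E$ meets $D$ almost surely. Hence $\mathcal E$ is almost surely dense.

A jointly continuous version would agree with the unique solution on a countable dense set of data with positive width, and hence on all such data. But we have just found two sequences of such data with the same limit, whose solutions have different limits.
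\end{proof}

\end{document}
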